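\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,geometry,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\V}{\mathcal{V}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Range}{Range}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\title{Gaussian Optimal Transport on Function Spaces:\\
A Short Proof of the Trace Class Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Optimal transport maps between centered Gaussian measures on a Hilbert space
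are linear but may be unbounded. Baptista, Hosseini, and Hsu proved that the
map is the identity plus a trace class correction whenever the covariances
differ by a trace class operator in Cameron--Martin coordinates. They also
gave an integral formula and a trace norm bound for the correction. We give a
short proof of their full theorem. It rests on one operator inequality, which
traps the nonlinear factor of the integrand between two fixed functions of the
perturbation. The integral can then serve as the definition of the map, and a
single estimate yields existence, the formula, and the bound. We also derive
their results on the rank of the correction from an algebraic identity,
without using the integral.
\end{abstract}

\section{Introduction}
This note concerns optimal transport (OT) between Gaussian measures on a
function space. Such measures appear as priors and posteriors in Bayesian
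inverse problems, where the data often change the prior appreciably in only a
few directions. One would like to know whether the OT map from one measure to
the other is then close to the identity.

Let \(\V\) be a real separable Hilbert space. Take a \emph{reference measure}
\(\mu=\N(0,\Sigma)\) with injective covariance, and a \emph{target measure}
\(\eta=\N(0,\Sigma')\) with
\begin{equation}\label{eq:setting}
  \Sigma'=\Sigma^{1/2}(I+H)\Sigma^{1/2}.
\end{equation}
Baptista, Hosseini, and Hsu \cite[Theorem~3.8]{BHH} showed that if \(H\) is
trace class and \(I+H\) is injective, then the OT map is a bounded operator
\(A\), and \(A-I\) is trace class with norm controlled by that of \(H\). They
express \(A-I\) as an integral, and the difficulty lies in its middle factor
\[
  N_t=H(I+G_tH)^{-1},\qquad 0\preceq G_t\preceq I,
\]
because \(H\) may be indefinite and need not commute with \(G_t\).

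\begin{example}
On \(\V=\R\), with \(H=h>-1\), the OT map is multiplication by
\(\sqrt{1+h}\). The middle factor is \(h/(1+gh)\) for some \(g\in[0,1]\).
This is a nonincreasing function of \(g\), so for either sign of \(h\),
\[
  \frac{h}{1+h}\le\frac{h}{1+gh}\le h .
\]
\end{example}

Our main observation is that this inequality remains true for operators:
\begin{equation}\label{eq:intro}
  H(I+H)^{-1}\preceq N_t\preceq H.
\end{equation}
Neither bound involves \(\Sigma\) or \(t\), so the trace norm estimate reduces
to a scalar integral.

\paragraph{Summary of contributions}
Both theorems below are due to \cite{BHH}. We contribute the following
proofs, none of which relies on a result of that paper.
\begin{enumerate}
  \item We prove the trace class theorem (Theorem~\ref{thm:structure})
  from \eqref{eq:intro}, with the same hypotheses and constant, and with
  convergence of the integral in trace norm.
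  \item We prove its companion on finite rank perturbations
  (Theorem~\ref{thm:rank}) by examining the kernel of \(A-I\).
  \item We show that the trace norm bound by itself needs no integral, and
  follows from the Cauchy--Schwarz inequality (Proposition~\ref{prop:cs}).
\end{enumerate}

\paragraph{Outline}
Section~\ref{sec:background} discusses earlier work.
Section~\ref{sec:structure} proves the two theorems and compares the arguments
with the original ones. Appendix~\ref{app:cs} contains the third item and is
not used elsewhere.

\paragraph{Notation}
Positive operators are bounded and self-adjoint, and \(\preceq\) is the Loewner
order. We write \(\|X\|\) for the operator norm, \(\|X\|_1\) for the trace
norm, and \(X_+\) for the positive part of a self-adjoint \(X\). Invertible
means boundedly invertible. A Gaussian measure with injective covariance is
called nondegenerate. The transport cost is always \(\|u-v\|^2\).

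\section{Background and related work}\label{sec:background}

\subsection{Gaussian measures and optimal transport}
In finite dimensions, the OT map from \(\N(0,\Sigma)\) to \(\N(0,\Sigma')\) is
the positive solution of \(A\Sigma A=\Sigma'\) \cite{KS}. The Hilbert space
theory goes back to \cite{CMT}, and Yun and Zemel \cite{YZ} treat unbounded
maps and degenerate measures. The map is bounded when the Cameron--Martin
space of the target lies inside that of the reference; see
\cite[Section~2.2]{RSP}. For the trace class statement, we know of no earlier
proof other than the one in \cite[Appendix~A]{BHH}.

Like \cite{BHH}, we obtain equivalence of the two measures from the
Feldman--H\'ajek theorem \cite[Section~6.4]{Bog}. We use it in this form: if
\(H\) is self-adjoint and Hilbert--Schmidt, and \(I+H\) is positive and
invertible, then \(\N(0,\Sigma)\) and \(\N(0,\Sigma')\) are equivalent, with
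\(\Sigma'\) as in \eqref{eq:setting}. It plays no role in the statements
about \(A\).

\subsection{Perturbations of operator square roots}
Formally, \(A-I=\Sigma^{-1/2}(M^{1/2}-\Sigma)\Sigma^{-1/2}\) with
\(M=\Sigma(I+H)\Sigma\). The correction is thus the relative error in the
square root of \(\Sigma^2\) caused by a relative perturbation \(H\). Operator
norm bounds of this kind were given by Mathias \cite{Mat} and by
Grubi\v{s}i\'c and Veseli\'c \cite{GV}. Shmueli, Drineas, and Avron
\cite{SDA} study low-rank updates of matrix square roots through a Riccati
equation for the correction, and our treatment of the rank also works directly
with such an equation.

We follow \cite{BHH} in using the classical formula
\begin{equation}\label{eq:sqrt}
  X^{1/2}=\frac2\pi\int_0^\infty\bigl[I-t^2(X+t^2)^{-1}\bigr]\dd t,
  \qquad X\succeq0 .
\end{equation}
The integrand has norm at most \(\min(1,\|X\|/t^2)\), and the identity follows
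from the scalar case by the spectral theorem.

\section{Structure of Gaussian optimal transport maps}\label{sec:structure}
Section~\ref{sec:trace} treats trace class perturbations, and
Section~\ref{sec:rank} specializes to finite rank. Since \(\Sigma^{1/2}\) is
injective and has dense range, every bounded operator \(X\) satisfies
\begin{equation}\label{eq:cancel}
  \Sigma^{1/2}X\Sigma^{1/2}=0\ \Longrightarrow\ X=0,
  \qquad
  \Sigma^{1/2}X\Sigma^{1/2}\succeq0\ \Longrightarrow\ X\succeq0 .
\end{equation}

\subsection{Trace class perturbations}\label{sec:trace}

\begin{theorem}[Trace class correction {\cite[Theorem~3.8]{BHH}}]
\label{thm:structure}
Suppose that \(\mu=\N(0,\Sigma)\) is nondegenerate and that the Gaussian
measure \(\eta=\N(0,\Sigma')\) satisfies \eqref{eq:setting}, where \(H\) is
self-adjoint and trace class and \(I+H\) is injective. Then:
\begin{enumerate}
  \item \(\eta\) is nondegenerate and equivalent to \(\mu\), and
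  \(\kappa:=\max(1,\|(I+H)^{-1}\|)\) is finite;
  \item the equation \(A\Sigma A=\Sigma'\) has exactly one bounded positive
  solution, and \(u\mapsto Au\) is the OT map from \(\mu\) to \(\eta\);
  \item with \(R_t:=(\Sigma^2+t^2)^{-1}\) and \(G_t:=\Sigma R_t\Sigma\),
  \begin{equation}\label{eq:formula}
    A-I=\frac2\pi\int_0^\infty
    t^2R_t\Sigma^{1/2}H(I+G_tH)^{-1}\Sigma^{1/2}R_t\dd t
  \end{equation}
  as a Bochner integral in the trace class, and
  \begin{equation}\label{eq:bound}
    \|A-I\|_1\le\frac\kappa2\|H\|_1 .
  \end{equation}
\end{enumerate}
\end{theorem}

Put \(B:=I+H\). Since \(\Sigma'\) is a covariance, \(B\) is positive by
\eqref{eq:cancel}. Since \(B\) is injective and \(H\) is compact, \(B\) is
invertible. Thus \(\kappa<\infty\), \(\Sigma'\) is injective, and the
Feldman--H\'ajek theorem applies, which settles the first claim. For the other
two, set
\[
  M:=\Sigma^{1/2}\Sigma'\Sigma^{1/2}=\Sigma B\Sigma,
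  \qquad Q_t:=(M+t^2)^{-1}.
\]
The following lemma starts from the standard second-order resolvent expansion
and observes that its remainder has a sign.

\begin{lemma}[Two-sided bound]\label{lem:sandwich}
For every \(t>0\), the operator \(I+G_tH\) is invertible, and
\(N_t:=H(I+G_tH)^{-1}\) is self-adjoint and satisfies
\begin{equation}\label{eq:sandwich}
  R_t-Q_t=R_t\Sigma N_t\Sigma R_t,
  \qquad
  HB^{-1}\preceq N_t\preceq H .
\end{equation}
\end{lemma}

\begin{proof}
Drop the subscript \(t\) and let \(Y:=\Sigma Q\Sigma\). Since
\(M-\Sigma^2=\Sigma H\Sigma\), the resolvent identity reads
\begin{equation}\label{eq:resolvent}
  R-Q=R\,\Sigma H\Sigma\,Q=Q\,\Sigma H\Sigma\,R .
\end{equation}
Multiplying by \(\Sigma\) on both sides gives \(G-Y=GHY=YHG\). Hence \(I-YH\)
is a two-sided inverse of \(I+GH\), and
\[
  N=H-HYH .
\]
Substituting \(Q=R-Q\Sigma H\Sigma R\) into the middle expression of
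\eqref{eq:resolvent} gives \(R-Q=R\Sigma N\Sigma R\).

Now let \(Z:=B^{1/2}\Sigma Q^{1/2}\). Then \(Z^*Z=M(M+t^2)^{-1}\preceq I\), so
also \(ZZ^*=B^{1/2}YB^{1/2}\preceq I\). Therefore
\(0\preceq Y\preceq B^{-1}\), and
\[
  H\succeq N\succeq H-HB^{-1}H=HB^{-1}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:structure}]
\emph{Step 1: the integral converges.}
With \(L_t:=t\Sigma^{1/2}R_t\), the integrand of \eqref{eq:formula} is
\(X_t:=L_tN_tL_t\). It is continuous in trace norm on \((0,\infty)\), because
\(H\) is trace class and the other factors are norm continuous. Both bounds on
\(N_t\) in \eqref{eq:sandwich} are functions of \(H\) with modulus at most
\(\kappa|H|\). Hence
\[
  -D_t\preceq X_t\preceq D_t,\qquad D_t:=\kappa L_t|H|L_t .
\]
Thus \(X_t=\frac12(D_t+X_t)-\frac12(D_t-X_t)\) is a difference of positive
operators, and the triangle inequality gives \(\|X_t\|_1\le\tr D_t\). We
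compute this trace in an orthonormal basis with \(\Sigma e_i=\lambda_ie_i\),
\(\lambda_i>0\). By Tonelli's theorem,
\[
  \int_0^\infty\|X_t\|_1\dd t
  \le\kappa\sum_i\langle e_i,|H|e_i\rangle
  \int_0^\infty\frac{t^2\lambda_i}{(\lambda_i^2+t^2)^2}\dd t
  =\frac{\pi\kappa}{4}\|H\|_1 .
\]
We may therefore \emph{define} \(A\) by \eqref{eq:formula}, and
\eqref{eq:bound} holds.

\emph{Step 2: \(A\) is the unique positive solution.}
By \eqref{eq:sandwich}, and by \eqref{eq:sqrt} applied to \(M\) and
\(\Sigma^2\),
\[
  \Sigma^{1/2}(A-I)\Sigma^{1/2}
  =\frac2\pi\int_0^\infty t^2(R_t-Q_t)\dd t=M^{1/2}-\Sigma .
\]
So \(\Sigma^{1/2}A\Sigma^{1/2}=M^{1/2}\), and \(A\) is positive by
\eqref{eq:cancel}. For any positive \(X\), \eqref{eq:cancel} and the
uniqueness of positive square roots give
\[
  X\Sigma X=\Sigma'
  \iff(\Sigma^{1/2}X\Sigma^{1/2})^2=M
  \iff\Sigma^{1/2}X\Sigma^{1/2}=M^{1/2}
  \iff X=A .
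\]

\emph{Step 3: \(A\) is optimal.}
The equation \(A\Sigma A=\Sigma'\) shows that \(A\) pushes \(\mu\) to \(\eta\)
and is injective. As \(A-I\) is compact, \(A\) is invertible, and we can
complete the square in the usual way:
\[
  \|u-v\|^2=\langle u,(I-A)u\rangle+\langle v,(I-A^{-1})v\rangle
  +\|A^{-1/2}(v-Au)\|^2 .
\]
The first two terms have the same finite integral under every coupling of
\(\mu\) and \(\eta\). The last is nonnegative and vanishes exactly when
\(v=Au\). Hence \(A\) induces the unique optimal coupling.
\end{proof}

\subsection{Finite rank perturbations}\label{sec:rank}
The next result uses only the second claim of Theorem~\ref{thm:structure}.

\begin{theorem}[Rank of the correction {\cite[Theorem~3.9]{BHH}}]
\label{thm:rank}
Suppose that \(\mu=\N(0,\Sigma)\) and \(\eta=\N(0,\Sigma+\Gamma)\) are
nondegenerate, where \(\Gamma=\Sigma\psi^*C\psi\Sigma\), the linear map
\(\psi:\V\to\R^d\) is bounded and onto, and \(C\) is a symmetric matrix. Then
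Theorem~\ref{thm:structure} applies. Let \(A\) be the resulting OT map, put
\(S:=A-I\), and denote by \(\K\) the closed \(\Sigma\)-invariant subspace
generated by \(\Range(\psi^*)\). Then:
\begin{enumerate}
  \item \(S=0\) on \(\K^\perp\) and \(\Range(S)\subseteq\K\), so
  \(\rank S\le\dim\K\);
  \item for positive or negative definite \(C\), \(\overline{\Range(S)}=\K\),
  so \(\rank S=\dim\K\);
  \item \(\rank S\ge\frac12\rank C\);
  \item if \(\K=\Range(\psi^*)\) and \(\psi\psi^*=I\), then
  \[
    Au=u+\Sigma\psi^*(\psi\Sigma\psi^*)^{-1}\bigl(F(\psi u)-\psi u\bigr),
  \]
  where \(F\) is the OT map between the images of \(\mu\) and \(\eta\) under
  \(\psi\).
\end{enumerate}
\end{theorem}

\begin{proof}
The covariance \(\Sigma'=\Sigma+\Gamma\) has the form \eqref{eq:setting} with
\(H=\Sigma^{1/2}\psi^*C\psi\Sigma^{1/2}\). If \((I+H)y=0\), then
\(y=-Hy=\Sigma^{1/2}x\) for some \(x\). This gives \(\Sigma'x=0\), so \(y=0\).
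Thus Theorem~\ref{thm:structure} applies.

For the first claim, \(\K\) reduces \(\Sigma\) and contains \(\Range(H)\), so
\(H=H|_\K\oplus0\) on \(\K\oplus\K^\perp\). Theorem~\ref{thm:structure} applied
on \(\K\) gives a positive solution \(A_\K\) there. Then \(A_\K\oplus I\) is a
positive solution on \(\V\), and it equals \(A\) by uniqueness.

The next two claims come from evaluating \(\Gamma=A\Sigma A-\Sigma\) at a fixed
point of \(A\):
\begin{equation}\label{eq:kernel}
  \Gamma x=S\Sigma x\qquad\text{for all }x\in\ker S .
\end{equation}
For the second claim, let \(x\in\ker S\). Then
\(\langle\psi\Sigma x,C\psi\Sigma x\rangle=\langle x,\Gamma x\rangle
=\langle Sx,\Sigma x\rangle=0\). Since \(C\) is definite, \(\psi\Sigma x=0\),
and \eqref{eq:kernel} gives \(S\Sigma x=0\). So \(\ker S\) is
\(\Sigma\)-invariant, and \(\psi\) vanishes on \(\Sigma(\ker S)\). The latter
space is dense in \(\ker S\), because \(\Sigma|_{\ker S}\) is self-adjoint and
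injective. Hence \((\ker S)^\perp=\overline{\Range(S)}\) is a closed
\(\Sigma\)-invariant subspace containing \(\Range(\psi^*)\). It therefore
contains \(\K\), and the first claim gives equality.

For the third claim we count dimensions, essentially as in \cite{BHH}. If
\(\rank S=r<\infty\), then by \eqref{eq:kernel}, \(\Gamma\) maps a subspace of
codimension \(r\) into one of dimension \(r\). Thus \(\rank\Gamma\le2r\), and
\(\rank\Gamma=\rank C\) because \(\Sigma\psi^*\) is injective.

For the fourth claim, \(\psi^*\psi\) is the orthogonal projection onto \(\K\),
so it commutes with \(\Sigma\) and \(A\). The positive matrix
\(F:=\psi A\psi^*\) then satisfies \(F(\psi\Sigma\psi^*)F=\psi\Sigma'\psi^*\).
By Theorem~\ref{thm:structure} on \(\R^d\), it is the OT map between the image
measures. Finally, \(S=\psi^*(F-I)\psi\) by the first claim, and
\(\Sigma\psi^*=\psi^*(\psi\Sigma\psi^*)\), which gives the stated formula.
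\end{proof}

\subsection{Discussion}
The proof of Theorem~\ref{thm:structure} in \cite{BHH} first builds \(A\) on a
dense subspace and extends it using operator monotonicity of the square root.
To estimate the integral, it factors \(H=|H|^{1/2}J|H|^{1/2}\) through the sign
\(J\) of \(H\). It then proves an inversion lemma for positive perturbations of
\(J\), a case of a theorem of Kostrykin, Makarov, and Motovilov \cite{KMM}, and
concludes with H\"older's inequality for Schatten norms.

None of these steps is needed here. The bound \(0\preceq Y\preceq B^{-1}\)
handles both signs of \(H\) at once, and the convergent integral constructs
\(A\). We retain from \cite{BHH} the comparison of resolvents in
\eqref{eq:sqrt}, which is what produces \eqref{eq:formula}, along with the
scalar integral in Step~1 and the uniqueness argument in Step~2.

For Theorem~\ref{thm:rank}, the original proof rewrites the integral using
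\(d\times d\) matrices, determines their sign by a Schur complement, and
identifies \(\K\) with a closed span of resolvents in a separate lemma.
Identity \eqref{eq:kernel} replaces all three steps.

\appendix
\section{The trace norm bound without the integral}\label{app:cs}

The bound \eqref{eq:bound} can also be read directly from the equation for
\(A\). In finite dimensions, \(A\) is similar to
\(\Sigma^{-1/2}A\Sigma^{1/2}\), whose singular values are those of
\(B^{1/2}\). In that case the next proposition follows from Weyl's
inequalities between eigenvalues and singular values \cite{Weyl}; compare the
log-majorization of geometric means in \cite{AH}. The argument below works in
any dimension and does not assume that \(A-I\) is compact.

\begin{proposition}[Cauchy--Schwarz bound]\label{prop:cs}
Let \(\Sigma\) be compact, positive, and injective. Let \(A\) and \(B\) be
positive and invertible, with \(A\Sigma A=\Sigma^{1/2}B\Sigma^{1/2}\). Then,
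for either choice of sign,
\[
  \tr(A^{\pm1}-I)_+\le\tfrac12\tr(B^{\pm1}-I)_+ .
\]
\end{proposition}

\begin{proof}
The equation says that \(\|\Sigma^{1/2}Ax\|=\|B^{1/2}\Sigma^{1/2}x\|\) for all
\(x\). Let \(E\) be the spectral subspace of \(A^{\pm1}\) for \((1,\infty)\).
The compression of \(\Sigma\) to \(E\) has an orthonormal eigenbasis \((f_i)\)
with eigenvalues \(\sigma_i>0\). The vectors
\(q_i:=\sigma_i^{-1/2}\Sigma^{1/2}f_i\) are orthonormal, and
\(\langle f_i,x\rangle=\sigma_i^{-1/2}\langle q_i,\Sigma^{1/2}x\rangle\) for
\(x\in E\). Taking \(x=Af_i\) and \(x=A^{-1}f_i\) gives
\begin{align*}
  \langle f_i,Af_i\rangle
  &\le\sigma_i^{-1/2}\|\Sigma^{1/2}Af_i\|=\|B^{1/2}q_i\|,\\
  \langle f_i,A^{-1}f_i\rangle
  &\le\sigma_i^{-1/2}\|B^{-1/2}q_i\|\,\|B^{1/2}\Sigma^{1/2}A^{-1}f_i\|
  =\|B^{-1/2}q_i\| .
\end{align*}
Since \(s-1\le\frac12(s^2-1)\), we obtain
\(\langle f_i,(A^{\pm1}-I)f_i\rangle
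\le\frac12\langle q_i,(B^{\pm1}-I)_+q_i\rangle\).
Summing over \(i\) completes the proof.
\end{proof}

For \(a>0\) we have \(|a-1|\le(a-1)_++(a^{-1}-1)_+\), and for
\(b\ge1/\kappa\) we have \((b-1)_++(b^{-1}-1)_+\le\kappa|b-1|\). In the setting
of Theorem~\ref{thm:structure}, the proposition therefore yields
\[
  \|A-I\|_1\le\tfrac12\tr(B-I)_++\tfrac12\tr(B^{-1}-I)_+
  \le\frac\kappa2\|H\|_1 .
\]

\end{document}
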